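\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{mlemma}[theorem]{Main Lemma}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Periodic symmetric measures in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A75, 53A10, 14T90}
\keywords{Symmetric measures, uniformly dense sets, minimal submanifolds}

\begin{abstract}
A Radon measure $\mu$ in $\R^d$ is symmetric if
$$\int_{B(x,r)}(y-x)\,d\mu(y)=0\quad\text{for all $x\in\supp\mu$ and $r>0$.}$$
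Mattila described the continuous symmetric measures in the plane. We solve the corresponding problem for periodic measures, in every dimension and codimension: a periodic symmetric measure is the product of Lebesgue measure on a subspace and a discrete measure. We also show that a periodic set which has the same volume in all balls of equal radius centered on its boundary is a laminate or the checkerboard of a reflection group. Both results come from a rigidity theorem: a submanifold defined by trigonometric polynomials is flat if its mean curvature vector has constant length. The problem without periodicity is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the classification of symmetric measures. A non-zero Radon measure $\mu$ in $\R^d$ is \emph{symmetric} if
\begin{equation}\label{eqsym}
\int_{B(x,r)}(y-x)\,d\mu(y)=0\quad\text{for all $x\in\supp\mu$ and $r>0$.}
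\end{equation}
In other words, $\mu$ is in equilibrium under every radial force law. Such measures arise as tangent measures at points where the Cauchy or Riesz transforms have principal values \cite{Ma,MP}. In the plane the following is known.

\begin{theorem}[Mattila \cite{Ma}]
A symmetric measure in $\R^2$ is either discrete, or a multiple of Lebesgue measure, or a sum of multiples of length measure on parallel lines.
\end{theorem}

Mattila and Preiss \cite{MP} studied symmetric measures in $\R^d$ and proved enough about their blow-ups to obtain rectifiability from principal values. To our knowledge no classification has been published for $d\geq3$. The natural guess is that every symmetric measure has the form
\begin{equation}\label{eqsplit}
\mu=\HH^n|_V\times\nu,
\end{equation}
where $V$ is an $n$-dimensional linear subspace and $\nu$ is a discrete symmetric measure in $V^\perp$. There are many choices for $\nu$. For instance, any positive $\Z^m$-periodic measure on $\frac12\Z^m$ is symmetric, because it is invariant under the point reflection in each of its atoms.

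Two difficulties appear in higher dimensions.
\begin{itemize}
\item[(A)] Letting $r\to0$ in \eqref{eqsym} shows that smooth pieces of the support are minimal. A minimal curve is straight, but in higher dimensions there are many curved minimal submanifolds, even periodic ones.
\item[(B)] For large $r$ a sphere meets many sheets of the support, of possibly different dimensions, and their contributions to \eqref{eqsym} may cancel.
\end{itemize}

\subsection{The splitting theorem}
We call a measure or a set \emph{periodic} if it is invariant under translation by a lattice $\Lambda\subset\R^d$ of full rank. Our first result confirms \eqref{eqsplit} for such measures. No regularity is assumed.

\begin{theorema}\label{teoA}
Let $d\geq1$ and let $\mu$ be a non-zero periodic Radon measure in $\R^d$. Then $\mu$ is symmetric if and only if
$$\mu=\HH^n|_V\times\nu$$
for some linear subspace $V$ of dimension $0\leq n\leq d$ and some discrete periodic symmetric measure $\nu$ in $V^\perp$.
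\end{theorema}

Thus the area measure of a curved periodic minimal submanifold is never symmetric, and it cannot be made so by changing its density or by adding other periodic mass. Lattices of lower rank and screw motions are covered as well.

\begin{coro}\label{coro}
Let $\mu$ be a symmetric measure in $\R^d$, invariant under a discrete group $\Gamma$ of isometries such that $(\supp\mu)/\Gamma$ is compact. Then $\mu$ has the form \eqref{eqsplit}.
\end{coro}

\subsection{Uniformly dense sets and trigonometric submanifolds}
For a measurable set $\Omega\subset\R^d$, let $\partial\Omega$ be the set of points $x$ such that $0<|\Omega\cap B(x,r)|<|B(x,r)|$ for all $r>0$. We say that $\Omega$ is \emph{uniformly dense} if $\partial\Omega\neq\varnothing$ and, for every $r>0$, the volume $|\Omega\cap B(x,r)|$ does not depend on $x\in\partial\Omega$. This includes the case in which $\Omega$ bisects every ball centered on its boundary.

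\begin{theorema}\label{teoB}
Let $d\geq2$ and let $\Omega\subset\R^d$ be periodic and uniformly dense. Then $\partial\Omega$ is a locally finite union of hyperplanes. Either these are all parallel, or the reflection in each of them exchanges $\Omega$ and $\R^d\setminus\Omega$ up to null sets.
\end{theorema}

In the second case the hyperplanes are the mirrors of a discrete reflection group, and $\Omega$ is the union of the chambers of one color. Every such checkerboard is uniformly dense.

We deduce both theorems from a statement which does not mention balls. A \emph{trigonometric set} is a finite union of sets defined by finitely many equations and strict inequalities between real $\Lambda$-periodic trigonometric polynomials.

\begin{theorema}\label{teoC}
Let $1\leq n<d$ and let $M\subset\R^d$ be a connected real analytic submanifold of dimension $n$, contained in a trigonometric set of dimension $n$. If the mean curvature vector of $M$ has constant length, then $M$ is an open subset of an affine $n$-plane.
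\end{theorema}

This is a local statement, since $M$ need not be closed. It shows in particular that no curved piece of a level surface of a trigonometric polynomial is minimal or has constant mean curvature.

\subsection{Earlier work and sources of the method}
Discrete symmetric measures with unit masses are the balanced configurations of Cohn, Elkies, Kumar and Sch\"urmann \cite{CEKS}. See \cite{PW} for the planar case. Theorem \ref{teoA} reduces the periodic problem to the discrete one, and we do not attempt to list the discrete examples.

Nitsche \cite{Ni} proved that planes and right helicoids are the only smooth surfaces in $\R^3$ which bisect all small balls centered on them. Uniformly dense domains were studied by Magnanini, Prajapat and Sakaguchi \cite{MPS} in connection with stationary isothermic surfaces. Theorem \ref{teoB} has no restriction on dimension or smoothness, but it assumes periodicity.

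Two known ideas enter our proofs. The first is to use Gaussian averages to place the support of a measure in an analytic variety, and to use Hilbert's basis theorem when the equations are polynomial. We take this from Kirchheim and Preiss \cite{KP}. The second is that a subvariety of $(\C^*)^d$ looks like a translated subtorus far out in a generic direction. This goes back to Bergman \cite{Be} and Bieri and Groves \cite{BG}, and the expansion in Main Lemma \ref{ml2} is a form of the fractional power series of McDonald \cite{Mc}. We prove the version that we need.

The closest use of complexification that we know is by Bourgain and Rudnick \cite{BR}. They show that a fixed analytic hypersurface with non-vanishing Gauss--Kronecker curvature in the standard torus is not nodal for eigenfunctions of arbitrarily high frequency. Our argument uses finitely many frequencies, together with the curvature equation. This is what allows degenerate curvature and higher codimension.

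\subsection{Some open questions}
Periodicity is needed to know that only finitely many frequencies lie on each sphere and that they belong to a lattice. We have not been able to remove it.

\begin{question}
Is every symmetric measure in $\R^d$ of the form \eqref{eqsplit}?
\end{question}

One may also replace \eqref{eqsym} by the condition of \cite{KP}, which does not directly prescribe the mean curvature.

\begin{question}
Let $\mu$ be periodic and suppose that $\mu(B(x,r))$ does not depend on $x\in\supp\mu$. Must $\mu$ be carried by parallel affine planes?
\end{question}

\subsection{Structure of the article}
The proof of Theorem \ref{teoA} has three parts.
\begin{itemize}
\item[\emph{Step 1.}] The support is a trigonometric set, and the mass of a ball depends only on its radius and on the component containing its center. This is Main Lemma \ref{ml1}, proved in Section \ref{sec4}.
\item[\emph{Step 2.}] A trigonometric submanifold continues analytically to a tube in $\C^n$, where it approaches a \emph{real} plane. This is Main Lemma \ref{ml2}, proved in Section \ref{sec5}.
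\item[\emph{Step 3.}] The first correction to that plane would have to be a harmonic exponential with a real non-zero frequency, and there is none. This gives Theorem \ref{teoC}, from which the other results follow in Section \ref{sec3}.
\end{itemize}

\section{Preliminaries}

\subsection{Notation}
Balls are open, and $\omega_n$ is the volume of the unit ball in $\R^n$. For $z,w\in\C^d$ we write $z\cdot w=\sum z_jw_j$, with no conjugation. The mean curvature vector $H$ is the trace of the second fundamental form.

Put $\Lambda^*=\{\xi\in\R^d:\xi\cdot\ell\in2\pi\Z\text{ for all }\ell\in\Lambda\}$ and fix a basis $\xi_1,\dots,\xi_d$ of $\Lambda^*$. We call $\theta_j=\xi_j\cdot x$ the \emph{lattice coordinates} of $x$. They are linear, but in general not orthonormal.

\subsection{Trigonometric sets}
The map $x\mapsto(\cos\theta_j,\sin\theta_j)_{1\leq j\leq d}$ identifies $\R^d/\Lambda$ with the real algebraic set $(S^1)^d\subset\R^{2d}$. Trigonometric sets are exactly the preimages of its semialgebraic subsets. So the following standard facts are available; see \cite[Chapters 2 and 9]{BCR}.

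\begin{itemize}
\item[(T1)] The common zero set of any family of trigonometric polynomials is a trigonometric set.
\item[(T2)] The image in $\R^d/\Lambda$ of a trigonometric set $S$ has finitely many connected components. Their preimages are trigonometric sets, which we call the \emph{pieces} of $S$. Two points of the same component can be joined in it by a continuous path which is $C^1$ except at finitely many points.
\item[(T3)] If $\dim S=n$, there is a trigonometric set $S'\subset S$ with $\HH^n(S')=0$ such that $S$ is a real analytic $n$-dimensional submanifold near each point of $S\setminus S'$. We call these points \emph{regular}. Locally, the set of regular points has finitely many connected components.
\item[(T4)] If $\dim S\leq n<d$, then for any distinct indices $j_0,\dots,j_n$ there is a non-zero polynomial $P$ such that $P(e^{i\theta_{j_0}},\dots,e^{i\theta_{j_n}})=0$ on $S$.
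\end{itemize}

Here (T1) is Hilbert's basis theorem. Property (T4) holds because neither projection nor Zariski closure increases dimension.

\subsection{Gaussian averages}
Let $\sigma$ be a periodic Radon measure with Fourier coefficients $\widehat\sigma(\xi)$, $\xi\in\Lambda^*$, and let $G_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. Then
\begin{equation}\label{eqheat}
u_t:=\sigma*G_t=\sum_\lambda e^{-\lambda t}\phi_\lambda,
\qquad
\phi_\lambda(x)=\sum_{\xi\in\Lambda^*,\ |\xi|^2=\lambda}\widehat\sigma(\xi)\,e^{i\xi\cdot x}.
\end{equation}
The coefficients are bounded, so the series converges with all its derivatives. Each $\phi_\lambda$ is a real trigonometric polynomial.

\begin{lemma}\label{lemgauss}
Let $x,x'\in\R^d$.
\begin{itemize}
\item[(a)] We have $\sigma(B(x,r))=\sigma(B(x',r))$ for all $r>0$ if and only if $\phi_\lambda(x)=\phi_\lambda(x')$ for all $\lambda$.
\item[(b)] We have $\int_{B(x,r)}(y-x)\,d\sigma(y)=0$ for all $r>0$ if and only if $\nabla u_t(x)=0$ for all $t>0$, and if and only if $\nabla\phi_\lambda(x)=0$ for all $\lambda$.
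\end{itemize}
\end{lemma}

\begin{proof}
By Fubini's theorem,
\begin{align*}
u_t(x)&=\frac{(4\pi t)^{-d/2}}{2t}\int_0^\infty\sigma(B(x,r))\,e^{-r^2/4t}\,r\,dr,\\
\nabla u_t(x)&=\frac{(4\pi t)^{-d/2}}{4t^2}\int_0^\infty\Big(\int_{B(x,r)}(y-x)\,d\sigma(y)\Big)e^{-r^2/4t}\,r\,dr.
\end{align*}
The two functions of $r$ which are being transformed are left continuous and of polynomial growth. The lemma follows from the injectivity of the Laplace transform and the uniqueness of the coefficients of the Dirichlet series \eqref{eqheat}.
\end{proof}

\subsection{Small balls}

\begin{lemma}\label{lemlocal}
Let $M$ be a smooth $n$-dimensional submanifold of an open set $O\subset\R^d$, closed in $O$, with $n\geq1$.
\begin{itemize}
\item[(a)] Let $\mu$ be a Radon measure with $O\cap\supp\mu=M$. Suppose that $\mu(B(x,r))=f(r)$ for all $x\in M$ and $r>0$. Then $\mu=c\,\HH^n|_M$ in $O$, where $c=\lim_{r\to0}f(r)/(\omega_nr^n)\in(0,\infty)$.
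\item[(b)] For $x\in M$, the component of $\int_{M\cap B(x,r)}(y-x)\,d\HH^n(y)$ normal to $M$ at $x$ equals
$$\frac{\omega_n}{2(n+2)}\,H(x)\,r^{n+2}+o(r^{n+2}).$$
\item[(c)] Suppose that $n=d-1$ and that, near $x\in M$, the set $\Omega$ is one side of $M$, with inner unit normal $N$. Then
$$|\Omega\cap B(x,r)|=\frac{\omega_d}2\,r^d-\frac{\omega_{d-1}}{2(d+1)}\,(H\cdot N)(x)\,r^{d+1}+o(r^{d+1}).$$
\end{itemize}
\end{lemma}

\begin{proof}
For $\varphi\in C_c(O)$ and small $r$, Fubini's theorem gives
$$\frac{f(r)}{\omega_nr^n}\int_M\varphi\,d\HH^n=\int\frac1{\omega_nr^n}\int_{M\cap B(z,r)}\varphi\,d\HH^n\,d\mu(z).$$
The right hand side tends to $\int\varphi\,d\mu$ as $r\to0$, which proves (a).

For (b) and (c), write $M$ as the graph of $z\mapsto\frac12A(z,z)+O(|z|^3)$ over its tangent plane at $x$, where $A$ is the second fundamental form. Then use $\int_{|z|<r}z_jz_k\,dz=\delta_{jk}\,\omega_nr^{n+2}/(n+2)$.
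\end{proof}

\section{The two Main Lemmas and the proofs of the theorems}\label{sec3}

The first main lemma turns symmetry into algebraic information.

\begin{mlemma}\label{ml1}
Let $\mu$ be a periodic symmetric measure. There is a common zero set $Z$ of trigonometric polynomials such that $\supp\mu$ is a union of pieces of $Z$. On each piece $C$ of $Z$ there is a function $f_C$ such that
$$\mu(B(x,r))=f_C(r)\quad\text{for all $x\in C$ and $r>0$.}$$
\end{mlemma}

The second one describes a trigonometric graph at imaginary infinity.

\begin{mlemma}\label{ml2}
Let $U\subset\R^n$ be a ball and let $g:U\to\R^m$ be real analytic. Suppose that for each $j$ there is a non-zero polynomial $P_j$ such that
\begin{equation}\label{eqalg}
P_j\big(e^{i\zeta_1},\dots,e^{i\zeta_n},e^{ig_j(\zeta)}\big)=0\quad\text{for }\zeta\in U.
\end{equation}
Then there are a unit vector $v\in\R^n$, numbers $\epsilon,T>0$ and an integer $N\geq1$ with the following property. A germ of $g$ continues analytically along a path in $\C^n$ to a holomorphic map on the tube
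$$\mathcal T=\R^n+i\,\mathcal C,\qquad\mathcal C=\bigcup_{t>T}t\,B(v,\epsilon),$$
and on $\mathcal T$ this continuation has the form
\begin{equation}\label{eqexp}
g(\zeta)=L\zeta+p_0+\sum_{\alpha\in\mathcal A}p_\alpha\,e^{i\alpha\cdot\zeta},
\qquad
\mathcal A=\big\{\alpha\in N^{-1}\Z^n\setminus\{0\}:\alpha\cdot v\geq\epsilon|\alpha|\big\}.
\end{equation}
Here $L$ is a real $m\times n$ matrix and $p_0,p_\alpha\in\C^m$. The series and its derivatives converge absolutely and locally uniformly in $\mathcal T$.
\end{mlemma}

In the rest of this section we assume both main lemmas.

\subsection{Proof of Theorem \ref{teoC}}
Since $M$ is connected and analytic, it is enough to show that some open subset of it lies in an $n$-plane. After reordering the lattice coordinates, an open subset of $M$ is parametrized by
$$X(\zeta)=S\big(\zeta,g(\zeta)\big),\qquad\zeta\in U.$$
Here $U\subset\R^n$ is a ball, $g$ is real analytic, and $S$ is the real invertible matrix which sends the lattice coordinates of a point to the point itself. By (T4), $g$ satisfies \eqref{eqalg}.

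Put $\mathsf g_{kl}=\partial_kX\cdot\partial_lX$ and $D=\det(\mathsf g_{kl})$, and let $(\mathsf g^{kl})$ be the inverse matrix. Then
\begin{equation}\label{eqH}
H=\sum_{k,l}\mathsf g^{kl}\,\Pi(\partial_k\partial_lX),
\qquad
\Pi(w)=w-\sum_{k,l}\mathsf g^{kl}\,(w\cdot\partial_kX)\,\partial_lX.
\end{equation}
So $K:=D^2H$ is a polynomial in the first and second derivatives of $X$. If $h$ denotes the constant length of $H$, we have
\begin{equation}\label{eqK}
K\cdot K=h^2D^4
\end{equation}
on $U$. This identity is preserved by analytic continuation. By Main Lemma \ref{ml2} it holds on $\mathcal T$, where
$$X(\zeta)=X_0+A\zeta+\sum_{\alpha\in\mathcal A}q_\alpha\,e^{i\alpha\cdot\zeta},
\qquad A\zeta=S(\zeta,L\zeta),\quad q_\alpha=S(0,p_\alpha).$$
The matrix $A$ is real and has rank $n$. Therefore $A^TA$ is positive definite.

Take $\zeta=\theta+itv$ with $\theta\in\R^n$, and let $t\to\infty$. Then $\nabla X\to A$ and $\nabla^2X\to0$. Hence $K\to0$ and $D\to\det(A^TA)>0$, and \eqref{eqK} gives $h=0$. On $U$ the vector $K$ is real, so $K=0$ there. By analytic continuation again, $K=0$ on $\mathcal T$.

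Suppose that $p_\alpha\neq0$ for some $\alpha\in\mathcal A$. For each $R$, only finitely many $\alpha\in\mathcal A$ satisfy $\alpha\cdot v\leq R$. So the minimum
$$\delta=\min\{\alpha\cdot v:\alpha\in\mathcal A,\ p_\alpha\neq0\}$$
is attained and positive. By dominated convergence,
$$e^{\delta t}\,\partial_k\partial_lX(\theta+itv)\longrightarrow-\sum_{\alpha\cdot v=\delta}\alpha_k\alpha_l\,q_\alpha\,e^{i\alpha\cdot\theta}.$$
Also $(\mathsf g^{kl})\to(A^TA)^{-1}$ and $\Pi\to Q:=I-A(A^TA)^{-1}A^T$. For large $t$ we have $D\neq0$, so the expression for $H$ in \eqref{eqH} is defined and vanishes. Multiplying it by $e^{\delta t}$ and passing to the limit, we get
$$\sum_{\alpha\cdot v=\delta}\big(\alpha\cdot(A^TA)^{-1}\alpha\big)\,Qq_\alpha\,e^{i\alpha\cdot\theta}=0\quad\text{for all }\theta\in\R^n.$$

Each $\alpha$ in this finite sum is real and non-zero, so $\alpha\cdot(A^TA)^{-1}\alpha>0$. Consequently $Qq_\alpha=0$, that is, $q_\alpha=Az$ for some $z\in\C^n$. This means that $(0,p_\alpha)=(z,Lz)$, and so $p_\alpha=0$ whenever $\alpha\cdot v=\delta$. This contradicts the definition of $\delta$.

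Thus $g$ is affine on $\mathcal T$. Continuing back along the path, we see that $g$ is affine on $U$. \qed

\subsection{Proof of Theorem \ref{teoA}}
Let $\mu$ be periodic and symmetric. Put $\Sigma=\supp\mu$ and let $Z$ be as in Main Lemma \ref{ml1}. The pieces of $Z$ are closed, disjoint and finite in number. So each piece contained in $\Sigma$ is relatively open in $\Sigma$.

\medskip\noindent\emph{Step 1: each piece contains a plane.}
Let $C\subset\Sigma$ be a piece and let $n=\dim C$. If $n=0$, then $C$ is a translate of $\Lambda$. Suppose that $n\geq1$.

By Lemma \ref{lemlocal}(a), near every regular point of $C$ we have $\mu=c\,\HH^n|_C$. The constant $c$ is determined by $f_C$, so it is the same at all these points. By \eqref{eqsym} and Lemma \ref{lemlocal}(b), $H=0$ at the regular points.

Fix a regular point $x_0$. By Theorem \ref{teoC}, or trivially if $n=d$, the set $C$ coincides near $x_0$ with an affine $n$-plane $P$. In particular there is $r_0>0$ such that
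\begin{equation}\label{eqsmall}
f_C(r)=c\,\omega_nr^n\quad\text{for }r\leq r_0.
\end{equation}
The equations of $Z$ are analytic and hold on an open subset of $P$. Hence $P\subset Z$. Since $P$ is connected, $P\subset C$.

\medskip\noindent\emph{Step 2: the plane is isolated.}
By (T3), $\HH^n$-almost every point of $P$ is a regular point of $C$. Near such a point $C$ is an $n$-dimensional manifold containing an open subset of $P$, so it coincides with $P$. Therefore $\mu\geq c\,\HH^n|_P$.

By \eqref{eqsmall}, these two measures give the same mass to each ball of radius $r_0$ centered on $P$. So $\mu=c\,\HH^n|_P$ in the $r_0$-neighborhood of $P$. It follows that $P+\Lambda$ is open and closed in $\Sigma$, and hence that $C=P+\Lambda$.

We have shown that
$$\mu=\sum_jc_j\,\HH^{n_j}|_{P_j},\qquad c_j>0,$$
where $\{P_j\}$ is a locally finite family of disjoint affine planes, possibly of different dimensions and possibly points. Moreover, for each $j$ and $r$, the mass $\mu(B(x,r))$ is independent of $x\in P_j$.

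\medskip\noindent\emph{Step 3: the planes are parallel.}
Fix $j$, a point $x\in P_j$ and a vector $e\neq0$ parallel to $P_j$. Write $\mu=\mu'+\mu''$, where $\mu''$ is the sum over those planes which are invariant under translation by $e$. Both $\mu(B(x+\tau e,r))$ and $\mu''(B(x+\tau e,r))$ are independent of $\tau\in\R$. Hence so is $\mu'(B(x+\tau e,r))$.

Suppose that $\mu'\neq0$. Since $\mu'$ is a positive measure,
$$\dist(x+\tau e,\supp\mu')=\sup\{r\geq0:\mu'(B(x+\tau e,r))=0\}$$
is independent of $\tau$. For $\tau\in[0,1]$ the square of this distance is the minimum of finitely many functions $\dist(x+\tau e,P_k)^2$, where $e$ is not parallel to $P_k$. Each of them is a polynomial in $\tau$ of degree exactly two, and so takes any given value at most twice. Their minimum cannot be constant.

Thus $\mu'=0$. In other words, a vector parallel to one of the planes is parallel to all of them. So the $P_j$ are translates of a single subspace $V$, and $\mu=\HH^n|_V\times\nu$ with $\nu$ discrete.

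The orthogonal projection of $\Lambda$ on $V^\perp$ spans $V^\perp$ and preserves the discrete measure $\nu$. It is therefore a lattice, and $\nu$ is periodic. Finally, for any measure of the form \eqref{eqsplit} with $\nu$ periodic, $\mu*G_t(x)$ equals the Gaussian average of $\nu$ in $V^\perp$ at the projection of $x$. By Lemma \ref{lemgauss}(b), $\mu$ is symmetric if and only if $\nu$ is. This proves both implications. \qed

\subsection{Proof of Corollary \ref{coro}}
We use Bieberbach's theorem in the following form \cite[Section 5.4]{Ra}. There are an affine subspace $W$ and a subgroup $\Gamma'\subset\Gamma$ of finite index which preserves $W$ and acts on it as a lattice of translations of full rank in $W$.

Assume that $0\in W$, and write $y^\perp$ for the component of $y$ in $W^\perp$. The function $|y^\perp|$ is $\Gamma'$-invariant, so it attains its maximum on $\supp\mu$ at some point $x$. For $y\in\supp\mu$ we have $(y-x)\cdot x^\perp\leq0$, with equality only if $y^\perp=x^\perp$. By \eqref{eqsym}, equality holds on all of $\supp\mu$. Hence $\supp\mu\subset W+x^\perp$.

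The group $\Gamma'$ then preserves this affine subspace and acts on it by the same translations as on $W$. So $\mu$ is periodic in $W+x^\perp$. If $\dim W=0$, it is a point mass. Otherwise Theorem \ref{teoA} applies. \qed

\subsection{Proof of Theorem \ref{teoB}}
Apply Lemma \ref{lemgauss} to $\sigma=\mathbf 1_\Omega\,dx$. Fix $x_0\in\partial\Omega$ and put
$$Z=\{x:\phi_\lambda(x)=\phi_\lambda(x_0)\text{ for all }\lambda\}.$$
This is the set of points $x$ such that $|\Omega\cap B(x,r)|=|\Omega\cap B(x_0,r)|$ for all $r$. Every such point belongs to $\partial\Omega$, and the converse is our hypothesis. So $\partial\Omega=Z$ is a trigonometric set. Since $\mathbf 1_\Omega$ is not constant, some $\phi_\lambda$ is not constant, and $\dim Z\leq d-1$.

The function $\mathbf 1_\Omega$ is a.e.\ constant on each connected component of $\R^d\setminus Z$. A relatively closed $\HH^{d-1}$-null set does not disconnect a ball. It follows that $\HH^{d-1}(Z\cap B)>0$ for every ball $B$ centered on $Z$. Thus $\dim Z=d-1$, and the regular points are dense in $Z$.

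Near a regular point, $\Omega$ is exactly one side of $Z$ up to a null set. By Lemma \ref{lemlocal}(c), $|H|$ has the same value at all regular points. By Theorem \ref{teoC}, each connected component of the regular set lies in a hyperplane. This hyperplane is contained in $Z$ by analyticity. Using (T3) and the density of the regular points, we conclude that $Z$ is a locally finite union of hyperplanes.

Suppose that they are not all parallel. Let $P$ be one of them, let $\rho$ be the reflection in $P$, and put
$$b=\mathbf 1_\Omega+\mathbf 1_\Omega\circ\rho.$$
We must show that $b=1$ a.e.

For a vector $e$ parallel to $P$, let $w(\cdot,t)=\big(b(\cdot+e)-b\big)*G_t$. This function solves the heat equation and is even across $P$. It vanishes on $P\times(0,\infty)$, because $\sigma*G_t$ is constant on $P$. Its normal derivatives of odd order vanish on $P$ by evenness, and those of even order vanish by the equation. Since $w(\cdot,t)$ is real analytic, $w=0$. Hence $b$ depends only on the signed distance to $P$, up to a null set.

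On the other hand, $b$ is locally a.e.\ constant outside $Z\cup\rho(Z)$, which is a locally finite union of hyperplanes. So $b$ is a step function of the signed distance to $P$, with values in $\{0,1,2\}$. If $b$ were equal to $0$ or $2$ on an open slab parallel to $P$, then that slab would be disjoint from $\partial\Omega$. But $\partial\Omega$ contains a hyperplane which is not parallel to $P$, and this hyperplane meets every such slab. Therefore $b=1$ a.e. \qed

\section{Algebraicity of the support}\label{sec4}

\begin{proof}[Proof of Main Lemma \ref{ml1}]
Let $\phi_\lambda$ be the trigonometric polynomials associated with $\mu$ in \eqref{eqheat}, and put
$$Z=\{x\in\R^d:\nabla\phi_\lambda(x)=0\text{ for all }\lambda\}.$$
By (T1) this is a trigonometric set. By Lemma \ref{lemgauss}(b), it contains $\supp\mu$.

Let $C$ be a piece of $Z$. Along a path as in (T2), each $\phi_\lambda$ is continuous and has zero derivative except at finitely many points. So $\phi_\lambda$ is constant on $C$. By Lemma \ref{lemgauss}(a), $\mu(B(x,r))$ is a function $f_C(r)$ independent of $x\in C$.

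If $f_C(r)>0$ for all $r>0$, then $C\subset\supp\mu$. Otherwise $C\cap\supp\mu=\varnothing$. Hence $\supp\mu$ is a union of pieces of $Z$.
\end{proof}

\section{Analytic continuation to a tube}\label{sec5}

In this section we prove Main Lemma \ref{ml2}. We write $\zeta=\theta+i\eta$ and $e^{i\zeta}=(e^{i\zeta_1},\dots,e^{i\zeta_n})$.

\subsection{Choice of the tube}
The analytic functions on $U$ form an integral domain. So, replacing $P_j$ by one of its factors, we may assume that it is irreducible. Write
$$P_j(w,z)=\sum_{k=0}^{N_j}a_{jk}(w)\,z^k,\qquad a_{jN_j}\neq0.$$
A non-zero polynomial in $e^{i\zeta}$ cannot vanish on $U$, so $N_j\geq1$. Since $e^{ig_j}$ does not vanish, $P_j$ is not a constant multiple of $z$, and irreducibility gives $a_{j0}\neq0$. The discriminant $\Delta_j(w)$ of $P_j$ with respect to $z$ is also non-zero. Put
$$F=\prod_ja_{j0}\,a_{jN_j}\,\Delta_j,
\qquad
\mathcal D=\{\zeta\in\C^n:F(e^{i\zeta})\neq0\}.$$

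The set $\mathcal D$ is the complement of a proper analytic subset of $\C^n$. It is therefore connected, and it meets $U$. For $\zeta\in\mathcal D$, the polynomial $P_j(e^{i\zeta},\cdot)$ has $N_j$ simple non-zero roots. Hence a germ of $g$ at a point of $U\cap\mathcal D$ continues analytically along every path in $\mathcal D$, and its continuations satisfy \eqref{eqalg}.

Write $F(w)=\sum_\beta c_\beta w^\beta$, a finite sum with non-zero coefficients. Choose a unit vector $v$ such that $\beta\cdot v$ has a unique minimizer $\beta_0$ among these exponents. Choose $\epsilon\in(0,\frac12)$ and $\kappa>0$ so that
$$(\beta-\beta_0)\cdot\eta\geq\kappa\quad\text{for all $\eta\in B(v,\epsilon)$ and $\beta\neq\beta_0$.}$$
If $T\geq2$ is large enough, the term with exponent $\beta_0$ dominates on the tube $\mathcal T$:
\begin{equation}\label{eqdom}
|F(e^{i\zeta})|\geq\tfrac12\,|c_{\beta_0}|\,e^{-\beta_0\cdot\eta}\quad\text{for }\zeta\in\mathcal T.
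\end{equation}
In particular $\mathcal T\subset\mathcal D$. Since $\mathcal C$ is convex, $\mathcal T$ is simply connected. So continuation along a path in $\mathcal D$ gives a holomorphic map on all of $\mathcal T$, which we denote again by $g$.

\subsection{Growth and periods}
On $\mathcal T$ we have $|\eta|\geq1$, and every polynomial in $e^{i\zeta}$ is bounded by $e^{C|\eta|}$ for some $C$. Together with \eqref{eqdom}, this gives
$$|a_{j0}(e^{i\zeta})|\geq e^{-C|\eta|},\qquad|a_{jN_j}(e^{i\zeta})|\geq e^{-C|\eta|}.$$
By Cauchy's bound for the roots of a polynomial, each root $z$ of $P_j(e^{i\zeta},\cdot)$ satisfies $e^{-C|\eta|}\leq|z|\leq e^{C|\eta|}$, with a larger $C$. Applying this to $z=e^{ig_j(\zeta)}$, we obtain
\begin{equation}\label{eqgrowth}
|\im g(\zeta)|\leq C|\eta|\quad\text{for }\zeta\in\mathcal T.
\end{equation}

The roots of $P_j(e^{i\zeta},\cdot)$ form $N_j$ holomorphic functions on $\mathcal T$, and translation by an element of $2\pi\Z^n$ permutes them. With $N=(\max_jN_j)!$, each of these functions is invariant under $2\pi N\Z^n$. Therefore, for $k\in\Z^n$, the difference
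$$g(\zeta+2\pi Nk)-g(\zeta)$$
is continuous in $\zeta$ and takes values in $2\pi\Z^m$. It is thus independent of $\zeta$, real, and additive in $k$. So there is a real matrix $L$ such that $p(\zeta):=g(\zeta)-L\zeta$ is invariant under $2\pi N\Z^n$. Since $L$ is real, $p$ also satisfies \eqref{eqgrowth}.

\subsection{The frequencies lie in a cone}
A periodic holomorphic map on a tube has an expansion
$$p(\zeta)=\sum_{\alpha\in N^{-1}\Z^n}p_\alpha\,e^{i\alpha\cdot\zeta},$$
which converges absolutely and locally uniformly together with its derivatives. For fixed $\eta\in\mathcal C$, the Fourier coefficient of $\theta\mapsto2i\im p(\theta+i\eta)$ at the frequency $\alpha$ is $p_\alpha e^{-\alpha\cdot\eta}-\overline{p_{-\alpha}}\,e^{\alpha\cdot\eta}$. By \eqref{eqgrowth},
\begin{equation}\label{eqcoef}
\big|p_\alpha\,e^{-\alpha\cdot\eta}-\overline{p_{-\alpha}}\,e^{\alpha\cdot\eta}\big|\leq C|\eta|\quad\text{for }\eta\in\mathcal C.
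\end{equation}

Suppose that $\alpha\cdot v<\epsilon|\alpha|$. Then there is $\eta_0\in B(v,\epsilon)$ with $\alpha\cdot\eta_0<0$. Take $\eta=t\eta_0$ in \eqref{eqcoef} and let $t\to\infty$. The second term on the left tends to zero, and the first grows exponentially unless $p_\alpha=0$. The right hand side grows only linearly, so $p_\alpha=0$.

This proves \eqref{eqexp} and completes the proof of Main Lemma \ref{ml2}. \qed

\end{document}
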